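\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hA}{\widehat{A}}

\begin{document}
\title[Elementary proofs in hyperspace dynamics]
{Elementary Proofs for the Hyperspace Dynamics of Distal and Pointwise Periodic Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naghmouchi proved that a distal homeomorphism $f$ of a compact metric space induces a map $2^f$ of zero topological entropy on the hyperspace. We prove this by counting separated sets, without ergodic theory. For pointwise periodic $f$, he also proved that $AP(2^f)=UR(2^f)$, that every infinite $\omega$-limit set of $2^f$ contains a single minimal set, which is an adding machine, and that $2^f$ is either equicontinuous or both Li-Yorke chaotic and $\omega$-chaotic. We derive these three theorems from one short lemma, which attaches to each closed set an explicit uniformly recurrent closed set containing it.
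\end{abstract}
\maketitle

\section{\bf Introduction}

A homeomorphism $f$ of a compact metric space $X$ acts on the closed subsets of $X$. The comparison of $f$ with this induced map $2^f$ was begun by Bauer and Sigmund \cite{BS}. The induced map can be much more complicated than $f$. For instance, it may have positive entropy when $f$ has zero entropy, even if $f$ is minimal \cite{GW}. On the other hand, Li, Oprocha, Ye and Zhang \cite{LOYZ} showed, using entropy pairs, that $2^f$ has zero entropy if every closed set is recurrent.

Naghmouchi \cite{N} proved that $h_{top}(2^f)=0$ for every distal $f$, and described the dynamics of $2^f$ when every point of $X$ is periodic. We give simpler proofs of his four main results, Theorems 2.1, 4.4, 5.1 and 6.2 of \cite{N}, in their full generality. We know of no earlier proofs other than his, and no result of \cite{N} is used below.

The proof of the entropy theorem in \cite{N} combines Furstenberg's recurrence theorem for distal points with the variational principle and the theorem of Blanchard, Host and Ruette \cite{BHR} on asymptotic pairs. We keep only the first ingredient, and include its short proof. The other two are replaced by the observation that $n$ iterates of a closed set can be encoded, to any fixed accuracy, by $o(n)$ instants of time.

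In the pointwise periodic case, the arguments of \cite{N} pass through a structure theorem for weakly incompressible sets, a tower of minimal sets for powers of $2^f$, an intersection property of uniformly recurrent sets, and the Auslander--Ellis theorem that every point is proximal to an almost periodic one. We need none of these. Instead we write down the uniformly recurrent set $\hA$ to which a closed set $A$ is proximal, and check that the iterates of $A$ come close to $\hA$ along whole arithmetic progressions.

\medskip

Section 2 contains the entropy theorem and is independent of the later sections. In Section 3 we introduce $\hA$ and prove that $AP(2^f)=UR(2^f)$. Section 4 describes the $\omega$-limit sets, and Section 5 proves the dichotomy between equicontinuity and chaos. Borrowed ideas are credited where they occur. The rest of this section fixes the terminology, which agrees with \cite{N}.

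\medskip

Throughout, $(X,d)$ is a compact metric space, $f:X\to X$ is a homeomorphism and $\N=\{1,2,\dots\}$. We write $B(x,\eps)$ and $B(A,\eps)$ for the open $\eps$-neighborhoods of a point and of a set. The nonempty closed subsets of $X$ form a compact metric space $2^X$ under the Hausdorff metric $d_H$. The induced homeomorphism $2^f:A\mapsto f(A)$ is abbreviated to $T$.

The orbit and the $\omega$-limit set of $x$ are denoted by $O_f(x)$ and $\omega_f(x)$. The point $x$ is
\begin{itemize}
\item \textit{recurrent} if $x\in\omega_f(x)$;
\item \textit{almost periodic} if it returns to each of its neighborhoods with bounded gaps or, equivalently, if it lies in a minimal set;
\item \textit{uniformly recurrent} if each neighborhood of $x$ contains $\{f^{km}(x):k\in\N\}$ for some $m\in\N$. (Such points are also called regularly recurrent.)
\end{itemize}
The corresponding sets of points satisfy $R(f)\supset AP(f)\supset UR(f)$. An \textit{adding machine} is a system conjugate to the addition of $1$ on $\varprojlim\Z/p_n\Z$, where $p_n\mid p_{n+1}$ and $p_n\to\infty$.

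A pair $(x,y)$ is \textit{proximal} if $\liminf_{n\to+\infty} d(f^n(x),f^n(y))=0$, and \textit{asymptotic} if this distance tends to $0$. The map $f$ is \textit{distal} if no two distinct points are proximal.

\medskip

\textit{Entropy.} A set is $(n,\eps)$-separated if any two of its points $x\ne y$ satisfy $d(f^t(x),f^t(y))>\eps$ for some $t\in I_n:=\{0,\dots,n-1\}$. By definition, $h_{top}(f)=0$ means that for every $\eps>0$ the largest cardinality of such a set is $e^{o(n)}$.

\medskip

\textit{Chaos.} A \textit{Li-Yorke pair} is a proximal pair that is not asymptotic. A set $S$ with at least two points is \textit{scrambled} if any two distinct points of $S$ form a Li-Yorke pair. It is \textit{$\omega$-scrambled} \cite{Li} if, for all distinct $x,y\in S$, the set $\omega_f(x)\setminus\omega_f(y)$ is uncountable, $\omega_f(x)\cap\omega_f(y)\neq\emptyset$, and $\omega_f(x)$ contains a nonperiodic point. \textit{Li-Yorke chaos} and \textit{$\omega$-chaos} mean that there is an uncountable set of the respective kind.

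\section{\bf Topological entropy of the induced map}

In this section we count the separated subsets of $2^X$ directly. The only outside result needed is the Ellis--Numakura lemma \cite{E}: a nonempty compact Hausdorff semigroup in which every map $p\mapsto pq$ is continuous contains an idempotent.

\begin{thm}\label{entropy}
If $f:X\to X$ is a distal homeomorphism of a compact metric space, then $h_{top}(2^f)=0$.
\end{thm}

Distality enters only through the following lemma of Furstenberg \cite[Theorem 9.11]{F}, whose standard proof we recall. For a finite or infinite sequence in $\N$, let $FS(m_1,m_2,\dots)$ be the set of sums $m_{i_1}+\dots+m_{i_l}$ with $l\geq1$ and $i_1<\dots<i_l$.

\begin{lem}\label{ip}
Let $f$ be distal, let $U$ be a neighborhood of $x\in X$, and let $m_1,m_2,\ldots\in\N$. Then $f^s(x)\in U$ for some $s\in FS(m_1,m_2,\dots)$.
\end{lem}

\begin{proof}
Let $E_k$ be the closure of $\{f^s:s\in FS(m_k,m_{k+1},\dots)\}$ in the compact product space $X^X$, and let $E=\bigcap_kE_k\neq\emptyset$. If $s\in FS(m_k,m_{k+1},\dots)$, then $f^s\circ E_l\subset E_k$ for all large $l$, so $f^s\circ q\in E_k$ for every $q\in E$. As $p\mapsto p\circ q$ is continuous, $E_k\circ q\subset E_k$. Hence $E$ is a compact semigroup and contains an idempotent $u$. This pointwise limit of positive iterates of $f$ takes the same value at $x$ and at $u(x)$. Distality forces $u(x)=x$, and the lemma follows because $u\in E_1$.
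\end{proof}

Let $V\subset U\subset X$, with $V$ nonempty and compact and $U$ open. Call a finite set $J\subset\Z$ \textit{free} if for each $t\in J$ there is $x\in V$ such that
\[
f^{j-t}(x)\notin U\quad\text{for all } j\in J \text{ with } j>t.
\]
Subsets and translates of free sets are free.

\begin{lem}\label{free}
If $f$ is distal, the largest cardinality of a free subset of $I_n$ is $o(n)$.
\end{lem}

\begin{proof}
We use the doubling argument of Szemer\'edi's cube lemma \cite{Sz}. Suppose that $J_n\subset I_n$ are free and $\limsup|J_n|/n>0$. For a finite set $F\ni0$ of nonnegative integers, put $D_n(F)=\{t:t+F\subset J_n\}$. Call $F$ \textit{frequent} if $\limsup|D_n(F)|/n>0$. Then $\{0\}$ is frequent, and every frequent set is free.

If $F$ is frequent, then so is $F\cup(F+m)$ for some $m\in\N$. Indeed, take $\gamma>0$ with $|D_n(F)|\geq\gamma n$ for infinitely many $n$. For these $n$, the gaps between consecutive elements of $D_n(F)$ have total length less than $n$, so at least $\gamma n/2-1$ of them have length at most $2/\gamma$. Hence a single length $m$ occurs at least $(\gamma/2)(\gamma n/2-1)$ times, for infinitely many $n$. The left endpoint of each such gap belongs to $D_n(F\cup(F+m))$.

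Iterating, we find $m_1,m_2,\dots$ such that every set $\{0\}\cup FS(m_1,\dots,m_r)$ is free. Taking $t=0$ in the definition of a free set, we see that the decreasing compact sets
\[
\{x\in V: f^s(x)\notin U\text{ for all }s\in FS(m_1,\dots,m_r)\},\qquad r\in\N,
\]
are nonempty. A point of their intersection contradicts Lemma \ref{ip}.
\end{proof}

The next proof uses a greedy encoding of the kind introduced by Kleitman and Winston to count independent sets in graphs; see \cite{KW,Sa}.

\begin{proof}[Proof of Theorem \ref{entropy}]
Fix $V\subset U$ as above and $n\in\N$. Given $A\in2^X$, examine $t=n-1,n-2,\dots,0$ in this order, and accept $t$ when both of the following hold:
\begin{itemize}
\item[(a)] $f^t(A)\cap U=\emptyset$;
\item[(b)] some $x\in V$ satisfies $f^{j-t}(x)\notin U$ for all previously accepted $j$.
\end{itemize}
The set $J(A)$ of accepted times is free by (b). By Lemma \ref{free} and the bound $\sum_{k\leq\delta n}\binom nk\leq(e/\delta)^{\delta n}$ for $0<\delta<1$, the map $J$ takes only $e^{o(n)}$ values. We claim that for $t\in I_n$,
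\begin{equation}\label{code}
J(A)=J(A')\ \text{ and }\ f^t(A)\cap V\neq\emptyset\quad\Longrightarrow\quad f^t(A')\cap U\neq\emptyset.
\end{equation}
Take $x\in f^t(A)\cap V$. For each accepted $j>t$, the point $f^{j-t}(x)$ lies in $f^j(A)$, hence outside $U$. Thus (b) holds at time $t$, for $A$ and for $A'$ alike. However, $t\notin J(A)$, because (a) fails for $A$. So $t\notin J(A')$, and (a) must fail for $A'$. This proves \eqref{code}.

Now cover $X$ by closed balls $V_1,\dots,V_r$ of radius $\eps$. Let $U_i$ be the concentric open balls of radius $2\eps$, and let $J_i$ be the map defined by $V_i\subset U_i$. If $J_i(A)=J_i(A')$ for all $i$, then \eqref{code}, applied in both directions, gives $d_H(f^t(A),f^t(A'))\leq3\eps$ for all $t\in I_n$. So $(J_1,\dots,J_r)$ is injective on every $(n,3\eps)$-separated subset of $2^X$. Since $r$ does not depend on $n$, such a subset has at most $e^{o(n)}$ elements.
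\end{proof}

\begin{rem}
If the variational principle is allowed, the theorem follows from Lemma \ref{ip} in a few lines, still without \cite{BHR}. Let $\mu$ be a $T$-invariant Borel probability measure and let $U\subset X$ be open. Put $\xi_n(A)=1$ if $f^n(A)$ meets $U$, and $\xi_n(A)=0$ otherwise. Then, almost surely,
\[
\xi_0=0\iff(0,\xi_1,\xi_2,\dots)\text{ is recurrent under the one-sided shift.}
\]
The forward implication is Poincar\'e's recurrence theorem for the law of $(\xi_n)_{n\geq0}$. Conversely, the return times of a recurrent point to a neighborhood contain a set $FS(m_1,m_2,\dots)$ \cite[Theorem 2.17]{F}. So $\xi_s(A)=0$ for all $s$ in such a set, and Lemma \ref{ip} shows that $A$ has no point in $U$. Thus $\xi_0$ is almost surely a Borel function of $\xi_1,\xi_2,\dots$, and the partition defined by $\xi_0$ has zero entropy under $T$. As $U$ runs through a countable base, these partitions generate the Borel $\sigma$-algebra of $2^X$. Hence $h_\mu(T)=0$ for every $\mu$, and $h_{top}(T)=0$ (see \cite[Chapters 4 and 8]{W}).
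\end{rem}

\section{\bf Almost periodic and uniformly recurrent points of $2^f$}

From now on $f$ is \textit{pointwise periodic}, that is, every point of $X$ is periodic. For $A\in2^X$ and $m\in\N$, define
\[
A_m=\overline{\bigcup_{k\in\Z}f^{km}(A)},\qquad \hA=\bigcap_{m\in\N}A_m.
\]
Clearly $A\subset\hA$, $f^m(A_m)=A_m$, and $A_{m'}\subset A_m$ when $m\mid m'$. In particular, the compact sets $A_{n!}$ decrease to $\hA$. In this section we show that $\hA$ identifies the almost periodic points of $2^f$.

\begin{thm}\label{ap}
If $f:X\to X$ is a pointwise periodic homeomorphism of a compact metric space, then
\[
AP(2^f)=UR(2^f)=\{A\in2^X:\hA=A\}.
\]
\end{thm}

All the remaining proofs rest on the next lemma. A \textit{progression} is a set $s+q\Z$ with $s\in\Z$ and $q\in\N$.

\begin{lem}\label{hull}
Let $A\in2^X$.
\begin{itemize}
\item[(i)] $\hA\in UR(T)$.
\item[(ii)] For all $\eps>0$ and $m\in\N$ there is a progression $P\subset m\Z$ such that $d_H(f^t(K),\hA)\leq\eps$ for every $t\in P$ and every closed set $K$ with $A\subset K\subset\hA$.
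\item[(iii)] The orbit of every point of $A_1$ meets $\hA$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\eps$ and $m$. Cover $\hA$ by finitely many balls $W_i=B(x_i,\eps/2)$ with $x_i\in\hA$. Replacing $m$ by a multiple, we may assume that $f^m$ fixes every $x_i$ and that $A_m\subset B(\hA,\eps)$. For $t\in m\Z$ and closed $K\subset\hA$ we have $f^t(K)\subset A_m$. Therefore $d_H(f^t(K),\hA)\leq\eps$ as soon as $f^t(K)$ meets every $W_i$. For $K=\hA$ this holds at every $t\in m\Z$, which proves (i).

For (ii), it suffices to show that for each $i$, every progression $s+q\Z\subset m\Z$ contains a progression along which $f^t(A)$ meets $W_i$. We then start from $m\Z$ and treat the balls one after another. Now
\[
x_i=f^s(x_i)\in f^s(A_q)=\overline{\bigcup_{t\in s+q\Z}f^t(A)},
\]
so $f^t(a)\in W_i$ for some $a\in A$ and $t\in s+q\Z$. If $p$ is the period of $a$, then $t+pq\Z$ is the required progression.

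For (iii), note that $A_1=\bigcup_{i=0}^{m-1}f^i(A_m)$ for every $m$. So if $y\in A_1$, the finite set $O_f(y)$ meets each of the decreasing sets $A_{n!}$, and hence meets their intersection.
\end{proof}

We also recall a classical fact. Let $M$ be minimal for $T$ and let $N\subset M$ be minimal for $T^m$. The sets $N,T(N),\dots,T^{m-1}(N)$ are all $T^m$-minimal, so any two are equal or disjoint. Their union is closed and $T$-invariant, so it is $M$. Thus \textit{$M$ is partitioned into finitely many $T^m$-minimal sets, which $T$ permutes cyclically.}

\begin{proof}[Proof of Theorem \ref{ap}]
If $\hA=A$, then $A\in UR(T)\subset AP(T)$ by Lemma \ref{hull}(i). Conversely, let $A\in AP(T)$ and $\eps>0$. Choose $m$ such that the $T^m$-orbit of $\hA$ stays within $\eps$ of $\hA$. By the fact just recalled, $A$ lies in a $T^m$-minimal set, and this set contains $\hA$ by Lemma \ref{hull}(ii). So $A$ is in the closure of the $T^m$-orbit of $\hA$, and $d_H(A,\hA)\leq\eps$. As $\eps$ is arbitrary, $A=\hA$.
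\end{proof}

\section{\bf The $\omega$-limit sets of $2^f$}

We now show that the only minimal set approached by the orbit of $A$ is the one generated by $\hA$. The Baire argument in (ii) follows \cite{N}. The proof of (iii) is the usual one behind the characterization of adding machines by Block and Keesling \cite{BK}.

\begin{thm}\label{omega}
Let $f:X\to X$ be a pointwise periodic homeomorphism of a compact metric space, and let $A\in2^X$.
\begin{itemize}
\item[(i)] The orbit closure $M$ of $\hA$ is the unique minimal subset of $\omega_{2^f}(A)$.
\item[(ii)] $M$ is finite if and only if $\omega_{2^f}(A)$ is finite.
\item[(iii)] If $\omega_{2^f}(A)$ is infinite, then $M$ is an adding machine.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Lemma \ref{hull}, $M$ is minimal and is contained in $\omega_T(A)$. Let $\mathcal W\subset2^X$ be a closed ball of positive radius centered at $\hA$. The iterates of $A$ visit $\mathcal W$ along a progression, say of difference $q$. So the closed set $\bigcup_{i=0}^{q-1}T^{-i}(\mathcal W)$ contains the orbit of $A$, and hence $\omega_T(A)$. Every minimal subset of $\omega_T(A)$ therefore meets every such ball. It thus contains $\hA$ and equals $M$.

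(ii) Suppose that $M$ is finite, so that $f^p(\hA)=\hA$ for some $p\in\N$. If $A\neq\hA$, Baire's theorem gives a nonempty set $W\subset\hA\setminus A$, open in $\hA$, on which $f^m$ is the identity for some multiple $m$ of $p$. Then $\hA\setminus W$ is closed, is mapped onto itself by $f^m$, and contains $A$. So it contains $A_m\supset\hA$, which is absurd. Hence $A=\hA$ and $\omega_T(A)=M$ is finite. The converse is clear.

(iii) By (ii), $M$ is infinite. Let $\mathcal P_n$ be its partition into $T^{n!}$-minimal sets, and put $p_n=|\mathcal P_n|$. The cells are clopen in $M$ and are permuted cyclically, and $\mathcal P_{n+1}$ refines $\mathcal P_n$, so $p_n\mid p_{n+1}$. The cell of $K\in M$ is the closure of its $T^{n!}$-orbit. Its diameter tends to $0$, because $K\in UR(T)$ by Theorem \ref{ap}. So the partitions separate points and $p_n\to\infty$. Give the cell of $\mathcal P_n$ containing $T^i(\hA)$ the label $i\bmod p_n$. The labels define a continuous injection $M\to\varprojlim\Z/p_n\Z$ that carries $T$ to the addition of $1$. Its image is compact and dense, so it is a conjugacy.
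\end{proof}

\section{\bf Chaos in the hyperspace}

It remains to prove the dichotomy. As in \cite{N}, the scrambled set is obtained by adding one point at a time to a recurrent convergent sequence. Here the added points are taken from $\hA$, so that proximality is immediate from Lemma \ref{hull}. Theorems \ref{ap} and \ref{omega} are not needed.

\begin{thm}\label{chaos}
For a pointwise periodic homeomorphism $f:X\to X$ of a compact metric space, the following conditions are equivalent:
\begin{itemize}
\item[(1)] $f$ is not equicontinuous;
\item[(2)] $2^f$ is not equicontinuous;
\item[(3)] some uncountable set $S\subset R(2^f)$ is both scrambled and $\omega$-scrambled for $2^f$;
\item[(4)] $2^f$ has a Li-Yorke pair;
\item[(5)] $2^f$ has an $\omega$-scrambled set with at least two points;
\item[(6)] $R(2^f)\setminus AP(2^f)\neq\emptyset$.
\end{itemize}
\end{thm}

In the next lemma, the choice of a subsequence is adapted from \cite{N}. The exclusion of isolated points is a simple case of \v{S}arkovski\u{\i}'s incompressibility argument \cite{Sh}.

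\begin{lem}\label{seq}
If $f$ is not equicontinuous, there are a countable set $A\in2^X$ and positive integers $n_j$ such that $j!\mid n_j$, $f^{n_j}(A)\to A$, and $A_1$ is uncountable.
\end{lem}

\begin{proof}
By compactness, $f$ fails to be equicontinuous at some point $x$. Let $p$ be the period of $x$. Then $g=f^p$ fixes $x$ and is not equicontinuous there. So there are $\delta>0$ and $x_k\to x$ with $O_g(x_k)\not\subset B(x,\delta)$. Passing to a subsequence, we may assume that $O_g(x_k)\to C$ in $2^X$. Then $g(C)=C$ and $\{x\}\subsetneq C$, so $C$ is not a single $g$-orbit.

Suppose that $C$ has an isolated point $y$. Then $O_g(y)$ and $C\setminus O_g(y)$ are nonempty, compact and $g$-invariant. They have disjoint open neighborhoods $U$ and $U'$ with $g(U)\cap U'=\emptyset$. For large $k$, the periodic orbit $O_g(x_k)$ lies in $U\cup U'$ and meets both sets. This is impossible, since it cannot pass from $U$ to $U'$. So $C$ is perfect, hence uncountable.

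We now extract a subsequence $(y_j)$ of $(x_k)$, starting from $y_1=x_1$. Given $y_1,\dots,y_j$, let $n_j$ be a common multiple of $j!$ and of the $f$-periods of $x,y_1,\dots,y_j$. Take $y_{j+1}$ so far along the sequence that $y_{j+1}$ and the points $f^{n_i}(y_{j+1})$, $i\leq j$, all lie in $B(x,1/j)$. Put $A=\{x,y_1,y_2,\dots\}$. The map $f^{n_j}$ fixes $x,y_1,\dots,y_j$, while the other points of $A$ and their images lie in $B(x,1/j)$. So $d_H(f^{n_j}(A),A)\leq1/j$. Finally, $A_1\supset C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chaos}]
Suppose first that $f$ is equicontinuous. Then so is $T$, and its proximal pairs are asymptotic. Thus (2), (3) and (4) fail. Given $\eps>0$, take $\delta\leq\eps$ as in the definition of equicontinuity, and let $m$ be a common period of the points of a finite $\delta$-dense set. Then $d(f^{km}(x),x)\leq2\eps$ for all $x\in X$ and $k\in\N$. So $UR(T)=2^X$, and (6) fails. Moreover, all $\omega$-limit sets of $T$ are minimal, so any two are equal or disjoint, and (5) fails.

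Suppose now that (1) holds. Then (2) follows by considering singletons. Since (3) implies (4) and (5), it remains to prove (3) and (6).

Take $A$ and $(n_j)$ from Lemma \ref{seq}. As $A_1$ is uncountable and orbits are finite, Lemma \ref{hull}(iii) shows that $\hA$ meets uncountably many orbits. Only countably many of them meet $A$. Choose one point of $\hA$ on each of the others, and call the resulting uncountable set $Z$. Put
\[
K_z=A\cup\{z\},\qquad S=\{K_z:z\in Z\}.
\]
The sets $K_z$ are distinct, and $A\subset K_z\subset\hA$. Each $z$ is fixed by $f^{n_j}$ for large $j$. Together with Lemma \ref{hull}(ii), this gives
\begin{equation}\label{two}
T^{n_j}(K_z)\to K_z\quad\text{and}\quad T^{t_j}(K_z)\to\hA\qquad\text{for all }z\in Z,
\end{equation}
where $t_j\to+\infty$ is a sequence independent of $z$. The first limit shows that $S\subset R(T)$ and that no two distinct points of $S$ are asymptotic. The second shows that any two are proximal. So $S$ is scrambled.

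Let $z\neq w$ in $Z$. By \eqref{two}, $\hA\in\omega_T(K_z)\cap\omega_T(K_w)$. Every iterate of $K_w$ meets the finite set $O_f(w)$, and hence so does every element of $\omega_T(K_w)$. Since $K_z$ misses $O_f(w)$,
\[
K_z\in\omega_T(K_z)\setminus\omega_T(K_w).
\]
Thus $\omega_T(K_z)\cap\omega_T(K_w)$ is a nonempty proper closed invariant subset of $\omega_T(K_z)$. So $\omega_T(K_z)$ is not minimal and $K_z\notin AP(T)$, which proves (6).

In particular, $K_z$ is a nonperiodic point of $\omega_T(K_z)$. The orbit closure of a nonperiodic recurrent point has no isolated point. By Baire's theorem, the nonempty relatively open subset $\omega_T(K_z)\setminus\omega_T(K_w)$ of $\omega_T(K_z)$ is therefore uncountable. So $S$ is also $\omega$-scrambled, and (3) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} W. Bauer and K. Sigmund, \emph{Topological dynamics of transformations induced on the space of probability measures}, Monatsh. Math. 79 (1975), 81--92.

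\bibitem{BHR} F. Blanchard, B. Host and S. Ruette, \emph{Asymptotic pairs in positive-entropy systems}, Ergodic Theory Dynam. Systems 22 (2002), 671--686.

\bibitem{BK} L. Block and J. Keesling, \emph{A characterization of adding machine maps}, Topology Appl. 140 (2004), 151--161.

\bibitem{E} R. Ellis, \emph{Distal transformation groups}, Pacific J. Math. 8 (1958), 401--405.

\bibitem{F} H. Furstenberg, Recurrence in Ergodic Theory and Combinatorial Number Theory, Princeton University Press, Princeton, 1981.

\bibitem{GW} E. Glasner and B. Weiss, \emph{Quasi-factors of zero-entropy systems}, J. Amer. Math. Soc. 8 (1995), 665--686.

\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. 41 (1982), 167--172.

\bibitem{LOYZ} J. Li, P. Oprocha, X. Ye and R. Zhang, \emph{When are all closed subsets recurrent?}, Ergodic Theory Dynam. Systems 37 (2017), 2223--2254.

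\bibitem{Li} S. Li, \emph{$\omega$-chaos and topological entropy}, Trans. Amer. Math. Soc. 339 (1993), 243--249.

\bibitem{N} I. Naghmouchi, \emph{Dynamics on hyperspace of pointwise periodic homeomorphisms}, arXiv:2512.08836 (2025).

\bibitem{Sa} W. Samotij, \emph{Counting independent sets in graphs}, European J. Combin. 48 (2015), 5--18.

\bibitem{Sh} A. N. \v{S}arkovski\u{\i}, \emph{Continuous mapping on the limit points of an iteration sequence}, Ukrain. Mat. \v{Z}. 18 (1966), no. 5, 127--130.

\bibitem{Sz} E. Szemer\'edi, \emph{On sets of integers containing no four elements in arithmetic progression}, Acta Math. Acad. Sci. Hungar. 20 (1969), 89--104.

\bibitem{W} P. Walters, An Introduction to Ergodic Theory, Springer, New York, 1982.

\end{thebibliography}

\end{document}
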